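\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lead}{lt}

\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\m}{\mathfrak m}
\newcommand{\mc}{\mathcal}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\topic}[1]{\medskip\noindent{\textbf{\sffamily #1}}}

\title{Degenerations of Fano varieties via formal polydiscs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
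We give a short proof of the theorem of Birkar and Qu on the irrationality of
degenerations of $\epsilon$-lc Fano varieties. Let $X\to Z$ be a $d$-dimensional
klt Fano fibration over a curve with $\epsilon$-lc generic fibre, and let $F$ be
the support of an irreducible fibre, with $(X,tF)$ lc for some $t>0$. We show that
$F$ is birational to $C\times\PP^j$, where $C$ lies in a bounded family determined
by $d,\epsilon,t$. As in the original proof, we start from boundedness of Fano
varieties and of complements. The rest is a computation with power series, which
shows that the leading terms of boundedly many polynomials of bounded degree
separate the general points of $F$. It requires no toroidalisation, logarithmic
geometry, adjunction, or boundedness of polarised pairs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents


\section{\bf Introduction}

Throughout, the ground field $k$ is algebraically closed and has characteristic zero.

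\topic{Irrationality of fibres of Fano fibrations.}
A special fibre of a Fano fibration can be far from rational even if the general
fibre is rational. Birkar and Loginov \cite[Theorem~1.1]{BL} showed that on
threefolds this failure is controlled by an lc threshold. If $F$ is the support of
an irreducible fibre of a klt del Pezzo fibration $X\to Z$ and $(X,tF)$ is lc, then
$F$ is birationally ruled over a curve whose gonality is bounded in terms of $t$.
They asked for an analogue in higher dimensions \cite[Question~1.4]{BL}, with
gonality replaced by the \emph{degree of irrationality}, the minimal degree of a
generically finite dominant rational map to a projective space. Birkar and Qu gave
an answer when the general fibres are bounded.

\begin{thm}[{\cite[Theorem~1.3]{BQ}}]\label{main}
Let $d\in\N$ and let $\epsilon,t>0$ be real numbers. Consider a klt Fano fibration
$f\colon X\to Z$, with $X$ of dimension $d$, and a prime divisor $F$ on $X$, where
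\begin{itemize}
\item[\emph{(1)}] the base $Z$ is a smooth curve,
\item[\emph{(2)}] the generic fibre of $f$ is $\epsilon$-lc, and
\item[\emph{(3)}] $F$ is the support of a closed fibre, and the pair $(X,tF)$ is lc.
\end{itemize}
Then $F$ admits a dominant rational map, with irreducible and rational general
fibres, to a smooth projective variety $C$ lying in a bounded family that depends
only on $d,\epsilon,t$. In particular, the degree of irrationality of $C$ is
bounded in terms of $d,\epsilon,t$.
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem~\ref{main}. We
derive it from the next statement, which involves no Fano condition.

\begin{thm}\label{cy}
Let $d\ge 2$ and $r$ be natural numbers. Let $(X,B)$ be an lc pair of dimension $d$
with rational coefficients, and let $f\colon X\to Z$ be a contraction onto a smooth
curve with generic point $\eta$. Suppose that
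\begin{itemize}
\item[\emph{(1)}] $K_X+B\sim_{\Q}0/Z$,
\item[\emph{(2)}] $X_\eta$ and $\Supp B_\eta$ have degree at most $r$ in some
projective embedding of $X_\eta$ over $k(Z)$, and
\item[\emph{(3)}] $F$ is a component of a closed fibre with positive coefficient in $B$.
\end{itemize}
Then $F$ is birational to $C\times\PP^j$ for some $j\ge0$, where $C$ lies in a
bounded family of smooth projective varieties that depends only on $d,r$.
\end{thm}

So in both theorems $F$ itself is birationally bounded. Positivity of the
coefficient is needed in (3). Indeed, give $\PP^2\times\mathbb A^1$ its toric
boundary and blow up a general curve of high degree in the central fibre. The
exceptional divisor has coefficient zero in the crepant pullback, and it is ruled
over a curve of high genus.

\topic{Formal polydiscs and sketch of the proof.}
Write the generic fibre birationally as a hypersurface $P(x_1,\dots,x_m,y)=0$, where
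$m=d-1$. Let $Q(x)$ vanish on the branch locus of the projection to $\mathbb A^m$
and on the image of $B_\eta$. By repeatedly taking derivatives and discriminants, we
enlarge $Q$ to a bounded set of polynomials with the following property: the power
series points of $\mathbb A^m$ at which these polynomials have prescribed leading
terms form a polydisc (Proposition~\ref{box}).

The formal neighbourhood in $X$ of a general point $p\in F$ is also a polydisc, and
it maps into one of those just described. Since $(X,B)$ is lc, the Jacobian of this
map vanishes along $F$ to order at most the log discrepancy $a(F,X,B)$. The order is
an integer and $a(F,X,B)<1$, so the map is an isomorphism. It follows that $p$ can
be recovered from the leading terms of our polynomials and of the $y$-derivatives of
$P$ (Proposition~\ref{separation}). These leading terms map $F$ birationally onto a
subvariety of a torus, and counting monomials gives bounded equations for it.

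\topic{Comparison with earlier work.}
The reduction of Theorem~\ref{main} to a log Calabi-Yau fibration with bounded
generic fibre is taken from \cite{BQ}. It rests on two deep theorems of Birkar
\cite{B-Fano,B-BAB}, which we also use. From there, Birkar and Qu construct
universal families, toroidalise them by \cite{AK}, and use logarithmic geometry to
pull the toroidal structure back to $Z$. They then bound an lc centre by adjunction
for generalised pairs \cite{FH}, effective birationality \cite{B-pol}, and
boundedness of stable pairs \cite{HMX}, and describe $F$ over that centre by toric
blow-ups. We use none of these steps. Beyond basic algebraic geometry and resolution
of singularities, Theorem~\ref{cy} needs only Hensel's lemma and the classical
Abhyankar-Jung theorem. Our integrality argument for the Jacobian is the counterpart
of the observation in \cite{BQ} that a toroidal log discrepancy smaller than one is
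zero. For related boundedness results, see \cite{Jiao} on degenerations of log
Calabi-Yau pairs and \cite{FW} on germs of Fano fibrations.

The tools of \S\ref{s-polydiscs} come from other subjects. Proposition~\ref{box} is
a version, over a power series ring, of the cell decomposition of henselian fields
due to Cohen, Denef and Pas \cite{Cohen,Denef,Pas}; see \cite{CL,Flenner} for
formulations by leading terms. The induction by discriminants is Jung's method, and
Lemma~\ref{thom} imitates Thom's lemma in real algebraic geometry. Comparing
discrepancies with orders of Jacobians is familiar from motivic integration
\cite{DL}, and the initial forms in \S\ref{pf-cy} are those of tropical geometry
\cite{MS}. We prove the statements we need directly.


\section{\bf Preliminaries}

For pairs and their singularities we follow \cite{KM}. A \emph{contraction} is a
projective morphism $f\colon X\to Z$ with $f_*\mc O_X=\mc O_Z$. It is a \emph{klt
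Fano fibration} if $X$ is klt and $-K_X$ is ample over $Z$.

\subsection{Bounded families}\label{bounded}
A set of projective varieties is \emph{bounded} if its members occur as closed
fibres of finitely many projective morphisms of varieties. Subvarieties of bounded
degree in a fixed projective space are bounded. The members of a bounded set have
resolutions forming a bounded set: resolve the generic fibre, spread out, and use
noetherian induction on the base. They also have bounded degree of irrationality, by
linear projection.

Fix a lattice $L$ and a finite subset $E\subset L$. By B\'ezout's inequality, the
irreducible components of closed subsets of $\Spec k[L]$ defined by Laurent
polynomials with exponents in $E$ have bounded degree. Hence they are birational to
members of a bounded family of smooth projective varieties.

\subsection{Quoted results}
The first two results are used only in \S\ref{pf-main}.

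\begin{thm}[{\cite[Theorem~1.1]{B-BAB}}]\label{bab}
Given $m\in\N$ and $\epsilon>0$, there are $a,v\in\N$ such that on every
$\epsilon$-lc Fano variety $Y$ of dimension $m$, the divisor $-aK_Y$ is Cartier and
very ample, and $(-aK_Y)^m\le v$.
\end{thm}

The same $a,v$ work over all algebraically closed fields of characteristic zero,
since each $Y$ is defined over an algebraically closed subfield that embeds in
$\mathbb C$.

\begin{thm}[{special case of \cite[Theorem~1.8]{B-Fano}}]\label{complements}
Given $d\in\N$ and $t\in(0,1]\cap\Q$, there is $n\in\N$ with the following property.
Let $X\to Z$ be a klt Fano fibration with $\dim X=d$ and $\dim Z>0$, and let
$z\in Z$. Let $F$ be a reduced divisor such that $(X,tF)$ is lc and $-(K_X+tF)$ is
nef over $Z$. Then over a neighbourhood of $z$ there is $B\ge tF$ with $(X,B)$ lc and
$n(K_X+B)\sim0$.
\end{thm}

\begin{thm}[{Abhyankar-Jung, see \cite[Theorem~1.3]{PR}}]\label{aj}
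Consider a monic polynomial over $k[[\tau,u_1,\dots,u_m]]$ whose discriminant is a
power of $\tau$ times a unit. Then all its roots lie in
$k[[\tau^{1/N},u_1,\dots,u_m]]$ for some $N\in\N$.
\end{thm}

\subsection{Projection to a hypersurface}
We describe the generic fibre by two polynomials.

\begin{lem}\label{projection}
Let $Y$ be an embedded projective variety of dimension $m\ge1$ over a field $K$ of
characteristic zero, and let $\Delta$ be a reduced divisor on $Y$. Suppose both have
degree at most $r$. Then there are nonzero polynomials $P\in K[x_1,\dots,x_m,y]$ and
$Q\in K[x_1,\dots,x_m]$ such that
\begin{itemize}
\item[\emph{(i)}] $P$ is irreducible and monic in $y$, with $\deg P=\deg_yP\le r$,
\item[\emph{(ii)}] the discriminant of $P$ in $y$ divides $Q$, and $\deg Q\le r^2$,
\item[\emph{(iii)}] $U=\{P=0,\ Q\ne0\}\subset\mathbb A^{m+1}_K$ is smooth and
isomorphic to a dense open subset of $Y\setminus\Delta$.
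\end{itemize}
\end{lem}

\begin{proof}
Choose linear forms $\ell_0,\dots,\ell_m$ with no common zero on $Y$. They define a
finite morphism $Y\to\PP^m$. Put $x_i=\ell_i/\ell_0$, and choose a linear form $\ell$
such that $y=\ell/\ell_0$ is a primitive element of $K(Y)$ over $K(x_1,\dots,x_m)$.
Then $(\ell_0:\dots:\ell_m:\ell)$ is a finite birational morphism onto a hypersurface
of degree $\deg Y$ which misses $(0:\dots:0:1)$. Its affine equation $P$, suitably
scaled, satisfies (i). Let $Q$ be the product of the discriminant of $P$ and an
affine equation of the image of $\Delta$ in $\PP^m$. Then $\deg Q\le r(r-1)+r$.
Finally, $U$ is \'etale over $\mathbb A^m_K$, hence smooth, so the finite birational
morphism is an isomorphism over $U$.
\end{proof}


\section{\bf Leading terms and formal polydiscs}\label{s-polydiscs}

\subsection{Leading terms}\label{leading}
Fix $m\in\N$ and put
\[
R_N=k[[\pi^{1/N},u_1,\dots,u_m]],\qquad R=\bigcup_{N}R_N,\qquad S=R[1/\pi].
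\]
Let $\m$ be the maximal ideal of the local domain $R$. For $\alpha,\beta\in S$, write
$\alpha\approx\beta$ if $\alpha\in\beta(1+\m)$. This is an equivalence relation
compatible with products. Since $\pi^{1/N}$ is prime in $R_N$, every unit
$\alpha\in S^\times$ satisfies $\alpha\approx c\pi^a$ for unique $c\in k^\times$ and
$a\in\Q$. We call $\lead\alpha=c\pi^a$ its \emph{leading term} and $\ord\alpha=a$ its
\emph{order}. Such an $\alpha$ lies in $R$ exactly when $a\ge0$, and in $\m$ exactly
when $a>0$.

For $w=(w_1,\dots,w_m)\in\m^{\oplus m}$, the \emph{substitution}
$\sigma_w\colon S\to S$ replaces $u_i$ by $w_i$ and fixes all powers of $\pi$. It is
a homomorphism of $k((\pi))$-algebras which maps $R$ into $R$ and $\m$ into $\m$.
Therefore it preserves the leading term of every unit.

We use Theorem~\ref{aj} in the following form. If the leading coefficient and the
discriminant of $H\in S[y]$ are units, then
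\begin{equation}\label{split}
H=(\text{unit})\cdot\prod_j(y-\rho_j),\qquad \rho_j\in S,\qquad
\rho_i-\rho_j\in S^\times\ \text{ for } i\ne j.
\end{equation}
To see this, make $H$ monic and rescale $y$ by a power of $\pi$, so that the other
coefficients lie in the maximal ideal of some $R_N$. Then Theorem~\ref{aj} applies.
The differences of the roots are units because they divide the discriminant.

\begin{lem}\label{thom}
Let $g\in S[y]$ and $\alpha,\beta\in S$. If $g^{(j)}(\beta)\approx g^{(j)}(\alpha)$
for all $j\ge1$, then
\[ g(\beta)-g(\alpha)\approx(\beta-\alpha)\,g'(\alpha). \]
\end{lem}

\begin{proof}
We use induction on $\deg g$, the case of constants being trivial. Put
$\delta=\beta-\alpha$. For $j\ge1$, the statement for $g^{(j)}$ gives
\[
\delta g^{(j+1)}(\alpha)\approx g^{(j)}(\beta)-g^{(j)}(\alpha)\in g^{(j)}(\alpha)\m.
\]
Hence $\delta^jg^{(j+1)}(\alpha)\in g'(\alpha)\m$ for all $j\ge1$. Now apply Taylor's
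formula.
\end{proof}

\subsection{Boxes}\label{boxes}
Let $K$ be a subfield of $k((\pi))$, let $0\le i\le m$, and let $\mc G$ be a finite
set of nonzero polynomials in $K[x_1,\dots,x_i]$. A \emph{$\mc G$-box} is a set
\[ \mc B=\{x\in S^i\mid g(x)\approx g(x^0)\text{ for all }g\in\mc G\}, \]
where $x^0\in S^i$ is a point at which all members of $\mc G$ take unit values. Each
$g\in\mc G$ defines a function
\[ \bar g\colon\mc B\to\m,\qquad \bar g(x)=\frac{g(x)}{\lead g(x)}-1. \]
Substitutions map $\mc B$ into itself and commute with $\bar g$.

We call $\mc B$ a \emph{polydisc} if there are $g_1,\dots,g_i\in\mc G$ such that
$(\bar g_1,\dots,\bar g_i)\colon\mc B\to\m^{\oplus i}$ is bijective. Having chosen
them, we call the preimage $\xi$ of $(u_1,\dots,u_i)$ the \emph{universal point}.
Every $x\in\mc B$ then satisfies
\begin{equation}\label{universal}
x=\sigma_w(\xi),\qquad\text{where } w=(\bar g_1(x),\dots,\bar g_i(x),0,\dots,0),
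\end{equation}
because the two sides have the same image in $\m^{\oplus i}$.

\begin{prop}\label{box}
Every nonzero $Q\in K[x_1,\dots,x_i]$ belongs to a finite set $\mc G$ of nonzero
polynomials in $K[x_1,\dots,x_i]$ such that all $\mc G$-boxes are polydiscs. The
number and the degrees of the members of $\mc G$ are bounded in terms of $i$ and
$\deg Q$.
\end{prop}

\begin{proof}
\emph{Step~1}. We construct $\mc G$ by induction on $i$. For $i=0$ take
$\mc G=\{Q\}$. For $i>0$ write $y=x_i$, and let primes denote derivatives in $y$. Let
$\mc H$ consist of $y$, $1$, and the nonzero polynomials among $Q,Q',Q'',\dots$. Let
$H$ be the product of the distinct irreducible factors of the members of $\mc H$. Let
$Q_0\in K[x_1,\dots,x_{i-1}]$ be the product of the leading coefficient and the
discriminant of $H$ in $y$. It is nonzero as $H$ is squarefree. Induction gives a set
$\mc G_0$ containing $Q_0$, and we put $\mc G=\mc G_0\cup\mc H$. The bounds are clear.

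A $\mc G$-box $\mc B$ projects into a $\mc G_0$-box $\mc B_0$, which is a polydisc.
It suffices to show that $\mc B\to\mc B_0$ is surjective, and that for a suitable
$g\in\mc H$ the function $\bar g$ maps every fibre bijectively onto $\m$.

\medskip
\emph{Step~2}. We prove surjectivity. By \eqref{universal}, it is enough to find a
point of $\mc B$ over the universal point $\xi$ of $\mc B_0$. As $Q_0(\xi)$ is a
unit, $H(\xi,y)$ splits as in \eqref{split}, with roots $\rho_j$. Each $h\in\mc H$
divides a power of $H$, so $h(\xi,y)$ is a unit times a product of powers of the
prime elements $y-\rho_j$ of $S[y]$.

Pick $(x,\beta)\in\mc B$ and a substitution $\sigma$ with $x=\sigma(\xi)$. The
elements $\beta-\sigma\rho_j$ are units, since they divide
$\prod_{h\in\mc H}h(x,\beta)$. Number the roots so that $\beta-\sigma\rho_1$ has the
largest order, and put
\[ c=\lead(\beta-\sigma\rho_1),\qquad \alpha=\rho_1+c. \]
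We claim that $\alpha-\rho_j\approx\beta-\sigma\rho_j$ for all $j$. This is clear for
$j=1$. For $j\ne1$, let $c_j=\lead(\rho_1-\rho_j)$. Both
\[
\alpha-\rho_j=c+(\rho_1-\rho_j)\quad\text{and}\quad
\beta-\sigma\rho_j=(\beta-\sigma\rho_1)+\sigma(\rho_1-\rho_j)
\]
lie in $c+c_j+c\m+c_j\m$. If $c+c_j=0$, then $\beta-\sigma\rho_j\in c\m$ has larger
order than $c$, contrary to the numbering. So $c+c_j$ is a nonzero sum of two
monomials in $\pi$, and hence $c,c_j\in(c+c_j)R$. Both elements are therefore
$\approx c+c_j$, which proves the claim.

It follows that $h(\xi,\alpha)\approx h(x,\beta)$ for all $h\in\mc H$. Thus
$(\xi,\alpha)\in\mc B$.

\medskip
\emph{Step~3}. We describe the fibres. If $h\in\mc H$ and $h'\ne0$, then
$h'\in\mc H$, so $\ord(h/h')$ is constant on $\mc B$. Among these $h$, which include
$y$, let $g$ be one for which this order is largest.

Fix any $(x,\alpha)\in\mc B$. Evaluating at $x$, regard the members of $\mc H$ as
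elements of $S[y]$, and put $\gamma=g(\alpha)/g'(\alpha)$. By the choice of $g$ we
have $\gamma h'(\alpha)\in h(\alpha)R$ for all $h\in\mc H$. Iterating gives
$\gamma^jh^{(j)}(\alpha)\in h(\alpha)R$. So Taylor's formula, in a variable $v$, gives
\[
\frac{h(\alpha+\gamma v)}{h(\alpha)}\in1+vR[v],\qquad
\frac{g(\alpha+\gamma v)}{g(\alpha)}\in1+v+v^2R[v].
\]
By the first relation, the fibre over $x$ contains $\alpha+\gamma\m$. Conversely, if
$\beta$ lies in this fibre, then Lemma~\ref{thom} gives
\[ (\beta-\alpha)g'(\alpha)\approx g(\beta)-g(\alpha)\in g(\alpha)\m. \]
Hence the fibre equals $\alpha+\gamma\m$. By the second relation and Hensel's lemma
in the rings $R_N$, the polynomial $g$ maps $\alpha+\gamma\m$ bijectively onto
$g(\alpha)(1+\m)$. That is, $\bar g$ maps the fibre bijectively onto $\m$.
\end{proof}


\section{\bf Bounding degenerations}

We first prove Theorem~\ref{cy} and then deduce Theorem~\ref{main}. Until
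\S\ref{pf-main}, let $(X,B)\to Z$ and $F$ be as in Theorem~\ref{cy}. Put $m=d-1$,
$K=k(Z)$ and $z=f(F)$, and let $b>0$ be the coefficient of $F$ in $B$. After
shrinking $Z$ around $z$, we fix
\begin{itemize}
\item $n\in\N$ and a rational $n$-canonical form $\omega$ on $X$ with
$\Div\omega=-nB$;
\item a uniformiser $s$ at $z$, the multiplicity $e=\ord_Fs$, and the embedding
$K\subset k((s))\subset k((\pi))$ given by $s=\pi^e$;
\item $P,Q,U$ given by Lemma~\ref{projection} for $X_\eta$ and $\Supp B_\eta$;
\item a set $\mc G\subset K[x_1,\dots,x_m]$ given by Proposition~\ref{box} for $Q$;
\item a list $h_1,\dots,h_l$ made up of the members of $\mc G$ and the derivatives
$\partial_y^jP$ for $1\le j\le\deg P$.
\end{itemize}
The number $l$ and the degrees of the $h_i$ are bounded in terms of $d,r$. No bound
on $n$ or $e$ is needed. We identify $U$ with an open subset of $X_\eta$. Each $h_i$
is then a rational function on $X$, which is nonzero because $\deg_yh_i<\deg_yP$. Put
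$a_i=\ord_Fh_i$.

\subsection{Pulling back the pluricanonical form}
Let $U(S)$ be the set of $(x,y)\in S^m\times S$ with $P(x,y)=0$ and
$Q(x)\in S^\times$. A point $\psi\in U(S)$ defines a morphism
$\Spec R_N[1/\pi]\to U\to X$ for some $N$. At the points of $U$, the variety $X$ is
smooth and $\omega$ is regular. So, differentiating power series termwise, we can
write
\[
\psi^*\omega=\omega(\psi)
\Big(\frac{d\pi}{\pi}\wedge du_1\wedge\dots\wedge du_m\Big)^{\otimes n}
\qquad\text{with }\omega(\psi)\in S.
\]
For $w\in\m^{\oplus m}$, the chain rule gives
\begin{equation}\label{chain}
\omega(\sigma_w\psi)=\sigma_w(\omega(\psi))\cdot J_w^{\,n},\qquad
J_w=\det(\partial w_i/\partial u_j).
\end{equation}
The next lemma is where log canonicity enters.

\begin{lem}\label{log-pole}
For every $\psi\in U(S)$ we have $\omega(\psi)\in R$.
\end{lem}

\begin{proof}
Take a log resolution $W\to X$ of $(X,B)$ which is an isomorphism over the smooth
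locus of $X\setminus\Supp B$. Let $\Gamma$ be the reduced sum of the exceptional
divisors and the birational transform of $\Supp B$. As $(X,B)$ is lc, $\omega$ is a
regular section of $(\Omega_W^d(\log\Gamma))^{\otimes n}$. The morphism $\psi$ lifts
to $W\setminus\Gamma$.

Let $A$ be the discrete valuation ring obtained by localising $R_N$ at
$(\pi^{1/N})$. It contains $\mc O_{Z,z}$, and $W$ is proper over $Z$. So
$\Spec\Frac A\to W$ extends to $\Spec A$. The derivations $\pi\partial/\partial\pi$
and $\partial/\partial u_i$ preserve $A$, and every nonzero $\alpha\in A$ is a unit
times a power of $\pi^{1/N}$. Hence $d\alpha$ and $d\alpha/\alpha$ both lie in the
module $A\,d\pi/\pi+\sum A\,du_i$. Thus $\Omega^1_W(\log\Gamma)$ pulls back into this
module, and $\omega(\psi)\in A\cap R_N[1/\pi]=R_N$.
\end{proof}

\subsection{Separating the points of $F$}
Let $F^\circ\subset F$ be a dense open subset along which $X$ and $F$ are smooth. We
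take it to miss all components, other than $F$, of $B$, of the divisors of
$s,h_1,\dots,h_l$, and of the polar divisors of $x_1,\dots,x_m,y$.

A \emph{chart} at a closed point $p\in F^\circ$ is a $k$-algebra isomorphism
$\widehat{\mc O}_{X,p}\to R_1$ sending $s$ to $\pi^e$. Charts exist, because units of
$\widehat{\mc O}_{X,p}$ have $e$-th roots. In a chart, $F$ is defined by $\pi=0$, and
$K$ is embedded in $k((\pi))$ in the way fixed above. The images of
$x_1,\dots,x_m,y$ form a point $\varphi\in U(S)$, and the choice of $F^\circ$ gives
\begin{equation}\label{chart}
h_i(\varphi)\in\pi^{a_i}R_1^\times,\qquad \omega(\varphi)\in\pi^{n(1-b)}R_1^\times.
\end{equation}
The point $\varphi$ determines the embedding $k(X)\to\Frac R_1$. As $X$ is separated,
it therefore determines the morphism $\Spec R_1\to X$, and in particular the point
$p$. We identify the chart with $\varphi$.

\begin{prop}\label{separation}
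Let $\varphi$ and $\tilde\varphi$ be charts at points $p$ and $\tilde p$ of
$F^\circ$. If $h_i(\varphi)\approx h_i(\tilde\varphi)$ for all $i$, then $p=\tilde p$.
\end{prop}

\begin{proof}
Write $\varphi=(x,y)$ and $\tilde\varphi=(\tilde x,\tilde y)$. The points $x$ and
$\tilde x$ lie in the same $\mc G$-box, which is a polydisc. Let $\xi$ be its
universal point. We first show that $p$ has a chart lying over $\xi$.

By \eqref{universal} we have $x=\sigma_w(\xi)$ with $w_i=\bar g_i(x)$, and
$w_i\in R_1$ by \eqref{chart}. As $Q(\xi)$ is a unit, the monic polynomial
$P(\xi,\,\cdot\,)$ splits over $S$ by \eqref{split}. Applying $\sigma_w$ to its
factorisation shows that $y=\sigma_w(\rho)$ for one of its roots $\rho$. So
$\psi=(\xi,\rho)\in U(S)$ satisfies $\varphi=\sigma_w\psi$. By \eqref{chain} and
\eqref{chart},
\[ \sigma_w(\omega(\psi))\cdot J_w^{\,n}\in\pi^{n(1-b)}R_1^\times. \]
In particular, both factors are units of $S$. The first lies in $R$ by
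Lemma~\ref{log-pole}, so
\[ \ord J_w\le1-b<1. \]
But $J_w\in R_1$, so its order is a non-negative integer. Hence $J_w\in R_1^\times$.
By the formal inverse function theorem, $\sigma_w$ is an automorphism of every $R_N$.
Therefore $\psi=\sigma_w^{-1}\varphi$ is again a chart at $p$, and
$h_i(\psi)\approx h_i(\varphi)$ for all $i$.

In the same way, there is a chart $\tilde\psi=(\xi,\tilde\rho)$ at $\tilde p$ with
$h_i(\tilde\psi)\approx h_i(\tilde\varphi)$. Thus
$\partial_y^jP(\xi,\tilde\rho)\approx\partial_y^jP(\xi,\rho)$ for all $j\ge1$, and
Lemma~\ref{thom} gives
\[
0=P(\xi,\tilde\rho)-P(\xi,\rho)\approx(\tilde\rho-\rho)\,\partial_yP(\xi,\rho).
\]
The last factor is a unit. So $\psi=\tilde\psi$, and hence $p=\tilde p$.
\end{proof}

\subsection{Boundedness of vertical boundary components}\label{pf-cy}
It remains to find equations satisfied by the leading terms of the $h_i$.

\begin{proof}[Proof of Theorem~\ref{cy}]
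\emph{Step~1}. We map $F^\circ$ injectively into a torus. For $\nu\in\Z^l$ write
$h^\nu=\prod h_i^{\nu_i}$ and $a\cdot\nu=\sum a_i\nu_i$. Put
\[ M=\{\nu\in\Z^l\mid a\cdot\nu\in e\Z\},\qquad T=\Spec k[M], \]
and let $\chi^\nu$ be the character of $T$ given by $\nu\in M$. The inclusion
$M\subset\Z^l$ defines an isogeny $q\colon\Gm^l\to T$. Since $\nu\mapsto a\cdot\nu$
embeds $\Z^l/M$ in $\Z/e\Z$, the kernel of $q$ consists of the points
$(\zeta^{a_1},\dots,\zeta^{a_l})$ with $\zeta^e=1$.

For $\nu\in M$, the function $h^\nu s^{-a\cdot\nu/e}$ is regular and invertible along
$F^\circ$. Define
\[
\lambda\colon F^\circ\to T\qquad\text{by}\qquad
\lambda^*\chi^\nu=(h^\nu s^{-a\cdot\nu/e})|_{F^\circ}.
\]
If $\varphi$ is a chart at $p$ and $\lead h_i(\varphi)=c_i\pi^{a_i}$, then
$\lambda(p)=q(c_1,\dots,c_l)$. Composing $\varphi$ with $\pi\mapsto\zeta\pi$, where
$\zeta^e=1$, gives another chart at $p$ and multiplies $c_i$ by $\zeta^{a_i}$. So two
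points with the same image under $\lambda$ have charts in which the $h_i$ have the
same leading terms. By Proposition~\ref{separation}, $\lambda$ is injective on closed
points. As the characteristic is zero, $F$ is birational to the closure $F_T$ of
$\lambda(F^\circ)$ in $T$.

\medskip
\emph{Step~2}. We find equations for $F_T$. Let $\delta\ge1$ be a bound for the
degrees of the $h_i$ depending only on $d,r$, and put $D=r((m+1)\delta)^m$. Let
$I\subset\{1,\dots,l\}$ have $m+1$ elements. Consider the $(D+1)^{m+1}$ functions
$h^\nu$ with $\nu$ supported in $I$ and $0\le\nu_i\le D$. Division by $P$ with
respect to $y$ does not raise total degrees, so these functions span a $K$-vector
space of dimension at most
\[ r\big((m+1)\delta D+1\big)^m\le D(D+1)^m. \]
Hence they satisfy a nontrivial relation $\sum\theta_\nu h^\nu=0$ with
$\theta_\nu\in K$.

Divide this relation by a term $\theta_\mu h^\mu$ of smallest order along $F$, and
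restrict to $F$. A nonzero term survives exactly when
\[ e\ord_z(\theta_\nu/\theta_\mu)+a\cdot(\nu-\mu)=0. \]
In that case $\nu-\mu\in M$, and the term restricts to a nonzero constant multiple of
$\lambda^*\chi^{\nu-\mu}$. We obtain a Laurent polynomial $\Phi_I\in k[M]$ which
vanishes on $F_T$ and has constant term $1$. Its exponents are supported in $I$ and
belong to
\[ E=M\cap[-D,D]^l. \]

Let $V\subset T$ be the common zero set of all the $\Phi_I$. On each irreducible
component of $q^{-1}(V)\subset\Gm^l$, any $m+1$ of the coordinates are algebraically
dependent. Hence $\dim V\le m$. Since $F_T\subset V$ has dimension $m$, it is an
irreducible component of $V$.

\medskip
\emph{Step~3}. The lattice $M$ depends on $e$, which is not bounded, but only a
bounded part of $M$ matters. Let $\Z E$ and $\Q E$ denote the spans of $E$, and put
$L=M\cap\Q E$. There are finitely many possibilities for $l$ and $E$. Moreover,
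\[ \Z E\subset L\subset\Z^l\cap\Q E, \]
and the first group has finite index in the last. So $(L,E)$ belongs to a finite list
depending only on $d,r$.

As $M/L$ is torsion-free, $M\cong L\oplus\Z^j$ for some $j\ge0$, and thus
$T\cong\Spec k[L]\times\Gm^j$. All the $\Phi_I$ lie in $k[L]$. Therefore
$F_T\cong C_0\times\Gm^j$, where $C_0$ is an irreducible component of their zero set
in $\Spec k[L]$. By \S\ref{bounded}, $C_0$ is birational to a smooth projective
variety $C$ in a bounded family depending only on $d,r$. Then $F$ is birational to
$C\times\PP^j$.
\end{proof}

\subsection{Irreducible fibres of Fano fibrations}\label{pf-main}
We finish with the reduction used in \cite[\S4]{BQ}.

\begin{proof}[Proof of Theorem~\ref{main}]
If $d=1$, then $F$ is a point, so assume $d\ge2$. Replacing $t$ by a smaller number,
we may take $t\in(0,1]\cap\Q$. Let $z=f(F)$. The divisor $f^*z$ is a positive
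multiple of $F$, so $-(K_X+tF)$ is ample over $Z$. By Theorem~\ref{complements},
after shrinking $Z$ around $z$, there is $B\ge tF$ with $(X,B)$ lc and
$n(K_X+B)\sim0$. Here $n$ depends only on $d,t$.

Apply Theorem~\ref{bab} to the geometric generic fibre of $f$. Being Cartier and
being very ample descend along field extensions. So $-aK_{X_\eta}$ embeds $X_\eta$
with degree at most $v$, where $a,v$ depend only on $d,\epsilon$. As $nB_\eta$ is an
effective integral divisor linearly equivalent to $-nK_{X_\eta}$, we have
\[ \deg\Supp B_\eta\le\deg nB_\eta=\frac na\,(-aK_{X_\eta})^{d-1}\le nv. \]
Thus Theorem~\ref{cy} applies with $r=nv$. It shows that $F$ is birational to
$C\times\PP^j$, where $C$ is a smooth projective variety in a bounded family
depending only on $d,\epsilon,t$. The first projection gives a dominant rational map
$F\bir C$ with irreducible and rational general fibres. The degree of irrationality
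of $C$ is bounded by \S\ref{bounded}.
\end{proof}


\end{document}
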